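\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\cal C}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\br}{{\bf r}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Target-BEC atomtronic rotation sensor with thresholds independent of acceleration, atom number and barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An array of double-target Bose-Einstein condensates (BECs) can bracket a rotation speed $\Omega_R$ from one image. Its thresholds, however, are known only from simulation, move with the barrier height, and do not separate rotation from linear acceleration. We present an array of target BECs whose thresholds are given in closed form and are independent of acceleration, distance to the rotation axis, atom number, barrier and stray potentials. The design rests on a sharp theorem for the two-dimensional Gross-Pitaevskii equation in a hard-walled circuit of any shape and width. If the flux through every simple loop is uniformly less than half a quantum away from an assigned winding number, then the ground state is unique, has no vortex in the fluid and has those winding numbers, for every potential and every repulsive interaction. The constant one half cannot be increased. Plain rings therefore switch inside windows fixed by their walls. Rings biased by half a flux quantum have no window, and their ground state switches exactly at a user-specified speed. We prove that a slow barrier cycle reads out these thresholds, with or without damping, and we design $2\times2$ arrays of both kinds.
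\end{abstract}

\maketitle

\section{Atomtronic Sensor as a Reference for Navigation}
\label{intro}

An inertial navigation system integrates the output of its gyroscopes, so a slow change in their bias or scale factor becomes a growing error in heading. A slower reference sensor can correct this error, but only if its own calibration holds. It must also work on a vehicle that accelerates and tilts, and that turns about an axis whose position is unknown.

Adeniji {\it et al.}~\cite{adeniji} proposed an atomtronic reference of this kind. A ``target'' BEC is a ring condensate around a disk condensate that serves as a phase reference~\cite{eckelprx}. In their sensor each element consists of two targets with overlapping rings. A barrier lets one unit of flow pass between the rings when $\Omega_R$ exceeds a threshold $\Omega_c$, and elements with different thresholds bracket $\Omega_R$. They demonstrated this by simulating a $2\times2$ array.

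Three problems remain. First, the existence of a single threshold is a numerical observation. Second, $\Omega_c$ depends strongly on laser power: in Table~I of Ref.~\cite{adeniji}, lowering the barrier from 41.8 to 40.3~nK raises $\Omega_c$ from 0.150 to 0.240~rad/s. A 4\% drift thus produces a 60\% error. Third, the separation of rotation from acceleration was left open. Chaika {\it et al.} have shown that flow transfer between two rings responds to acceleration strongly enough to make an accelerometer~\cite{chaika1}, and have since explained the transfer in terms of sound modes~\cite{chaika2}.

Other ring sensors use phase slips at a rotating weak link~\cite{wright}, whose thresholds are hysteretic and barrier dependent~\cite{hysteresis}, or the precession of phonons~\cite{marti,woffinden}. Nesti and Pezz\`e~\cite{nesti} recently proposed measuring the splitting of Josephson modes. Their scale factor is an overlap integral that is found numerically to be approximately independent of the interactions and weakly dependent on the barriers.

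In this work we solve all three problems within two-dimensional mean-field theory. We find the rotation speeds at which the winding numbers of a planar circuit are the same for {\em every} potential and interaction strength, and we build the sensor from this criterion.

The special role of half a flux quantum in an infinitely thin ring is classical~\cite{byers}. For samples of finite width, Berger and Rubinstein~\cite{br1} and Helffer {\it et al.}~\cite{hhoo} analyzed the zeros that occur at half-integer flux when the field vanishes in the sample. Rotation is different, because its effective field fills the fluid. In that situation a vortex can cross an asymmetric loop over a range of fields~\cite{br2}. Vortices have been excluded at slow rotation for axially symmetric traps, below speeds that depend on the interaction~\cite{ajr,guo}. Our criterion allows a field in the fluid and needs no symmetry, thin-ring limit or Thomas-Fermi limit. To our knowledge it is new.

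\section{Proposed Rotation Sensor}
\label{sensor}

The sensor is an array of separate target BECs. Each ring lies between two hard walls and is cut by a barrier. A cut ring cannot store a persistent current. When the barrier is slowly lowered, the ring closes with the winding number of its ground state, which is then imaged. We consider two versions.

The {\em plain} sensor uses only the light sheets and digital micromirror device (DMD) of Ref.~\cite{adeniji}. Its elements have different radii. Each changes its winding number inside narrow windows of $\Omega_R$ whose edges depend only on $\hbar/M$, where $M$ is the atomic mass, and on the areas enclosed by the walls.

The {\em biased} sensor adds half a quantum of synthetic flux through each ring. The DMD pattern of element $j$ is turned about its own center at the rate $\omega=-\Omega_j$. For circular walls this means that only the barrier moves. The ground-state winding number is 0 for $\Omega_R<\Omega_j$ and 1 for $\Omega_R>\Omega_j$. The threshold is therefore set by a clock, and even the size and shape of the ring drop out.

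Section~\ref{model} defines the model and Section~\ref{cycle} the operating cycle. Section~\ref{results} states the results and applies them to $2\times2$ arrays. Section~\ref{summary} gives a summary and the limitations. The proofs are in the appendices.

\section{Model and Conditions}
\label{model}

We use the two-dimensional rotating-frame Gross-Pitaevskii equation. The condensate occupies a bounded, connected region $D$ with a smooth boundary, on which the wave function vanishes. The region may have any finite number of holes. In the frame of the pattern, and in units with $\hbar=2M=1$, a normalized wave function $\varphi$ has energy
\begin{equation}
E[\varphi]=\int_D\Big(|(\nabla-i\bA)\varphi|^2+V|\varphi|^2+\frac g2|\varphi|^4\Big).
\label{energy}
\end{equation}
Here $g\ge0$ is proportional to the atom number and the scattering length. With units restored (App.~\ref{frame}),
\begin{equation}
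\bA=\pi\alpha\,\hat{\bf z}\times\br+\sum_ib_i\nabla\theta_i,
\qquad
\alpha=\frac{M(\Omega_R+\omega)}{\pi\hbar},
\label{A}
\end{equation}
where $\theta_i$ is the polar angle about a point inside hole $i$ and $b_i$ is the bias flux of that hole.

The potential $V$ is {\em any} bounded real function. It contains the channel profile, the barrier, optical roughness, the centrifugal potential, and the term $M{\bf a}\cdot\br$ due to the acceleration ${\bf a}$ of the element. The distance to the rotation axis enters only through ${\bf a}$.

Define the mean-field operator and its expectation value,
\begin{equation}
H_\varphi=-(\nabla-i\bA)^2+V+g|\varphi|^2,\quad
\mu_\varphi=\langle\varphi,H_\varphi\varphi\rangle .
\end{equation}
A ground state $\psi$ is a minimizer of $E$. It obeys $H_\psi\psi=\mu\psi$ with $\mu=\mu_\psi$. The time evolution is
\begin{equation}
(i-\gamma)\,\partial_t\varphi=(H_\varphi-\mu_\varphi)\varphi ,
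\label{gpe}
\end{equation}
and we consider strong ($H^2$) solutions. For $\gamma=0$ this is the equation of Ref.~\cite{adeniji}, up to a global phase. For $\gamma>0$ it is the number-conserving damped model of Refs.~\cite{chaika1,chaika2}, with the thermal cloud at rest relative to the trap.

Let $\CC$ be a smooth, simple, counterclockwise loop in $D$ that encloses the area $S(\CC)$. Its flux, in quanta, is
\begin{equation}
\Phi(\CC)=\frac1{2\pi}\oint_\CC\bA\cdot d{\bf l}
=\alpha S(\CC)+\sum_{i\ {\rm inside}\ \CC}b_i .
\label{flux}
\end{equation}
Assign an integer $n_i$ to each hole, and let $n(\CC)$ be the sum of the $n_i$ inside $\CC$. The quantity that controls the sensor is
\begin{equation}
\kappa=2\sup_\CC\,|n(\CC)-\Phi(\CC)| .
\label{kappa}
\end{equation}
The supremum includes loops that enclose no hole. Neither $V$ nor $g$ appears in $\kappa$.

\section{Sensor operating cycle}
\label{cycle}

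(a) Setup: the condensates are formed in their ground states with the barriers high. Ground-state preparation is also the starting assumption of Ref.~\cite{adeniji}.

(b) Initialization: the patterns of the biased sensor are brought to their rates $-\Omega_j$, with the barriers still high. No flow is imprinted. During this step the speeds may cross the thresholds any number of times.

(c) Measurement: the barriers are slowly lowered. Their heights, shapes and schedules need not be known or equal.

(d) Readout: the traps are released and each ring interferes with its disk. The number and handedness of the spiral arms give the winding number~\cite{eckelprx,mathew}. One image reads the whole array.

\section{Results}
\label{results}

\subsection{Potential-independent winding numbers}

Our main result holds for any vector potential that is smooth up to the walls.

\begin{theorem}
\label{main}
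Suppose that $\kappa<1$ for some integers $n_i$. Then, for every bounded $V$ and every $g\ge0$, the ground state $\psi$ is unique up to a constant phase, has no zero in $D$, and has winding number $n(\CC)$ on every simple loop $\CC$.

Moreover, $\mu$ is the lowest eigenvalue of $H_\psi$, and the second eigenvalue is at least $\mu+c(1-\kappa)$. The constant $c>0$ depends only on $D$ and on upper bounds for $g$, $\sup|V|$ and $\|\bA\|_{C^2}$.
\end{theorem}

The proof is in App.~\ref{proof1}. Its idea is that almost all streamlines of a steady planar flow are simple loops. If each carries less than half a quantum of circulation, no disturbance can gain as much energy from the flow as it costs in gradients. The same estimate prevents a zero from forming as the flux is turned on.

The condition is sharp because a potential can single out any loop.

\begin{theorem}
\label{converse}
Let $\CC$ be a simple loop whose flux is not half an odd integer, and let $g\ge0$. There is a bounded $V$ for which every ground state is nonzero on $\CC$ and has there the winding number nearest to $\Phi(\CC)$.
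\end{theorem}

This is proved in App.~\ref{high}. Suppose that $\alpha\neq0$ and $\kappa>1$. Then some loop has $|n(\CC)-\Phi(\CC)|>1/2$, and after a small deformation Theorem~\ref{converse} applies to it. The conclusion of Theorem~\ref{main} therefore fails for some $V$. For example, $h/4MS$ is exactly the speed below which no potential can put a vortex into the ground state of a simply connected box of area $S$.

Theorem~\ref{converse} also explains why we give up ring-to-ring transfer. The flux of every loop increases with $\Omega_R$, so a ground-state winding number that is the same for all $V$ cannot decrease with $\Omega_R$. In a transfer, one winding number rises while the other falls. The mechanism of Ref.~\cite{adeniji}, which uses metastable states, thus has no potential-independent ground-state version.

\subsection{Thresholds of a single target}

Let the inner and outer walls of a ring enclose the areas $S_{\rm in}$ and $S_{\rm out}$. A loop around the hole can enclose any area between these two. Any other loop can enclose any area below $S_{\rm out}-S_{\rm in}$. Hence
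\begin{multline}
\kappa=2\max\big\{|\alpha|(S_{\rm out}-S_{\rm in}),\\
|n-b-\alpha S_{\rm in}|,\ |n-b-\alpha S_{\rm out}|\big\}.
\label{ring}
\end{multline}
We write $S_{\rm in}=\pi R_{\rm in}^2$ and $S_{\rm out}=\pi R_{\rm out}^2$, whether or not the walls are circular.

{\em Plain ring} ($b=\omega=0$). The first entry in Eq.~(\ref{ring}) sets the operating range
\begin{equation}
|\Omega_R|<\frac{\hbar}{2M(R_{\rm out}^2-R_{\rm in}^2)} .
\label{range}
\end{equation}
For $k=0,1,\dots$ define the windows
\begin{equation}
I_k=\left[\frac{(2k+1)\hbar}{2MR_{\rm out}^2},\
\frac{(2k+1)\hbar}{2MR_{\rm in}^2}\right].
\label{windows}
\end{equation}
Within the range (\ref{range}), Theorem~\ref{main} gives $n=0$ when $|\Omega_R|$ is below $I_0$, and $n=k\,{\rm sgn}\,\Omega_R$ when $|\Omega_R|$ lies between $I_{k-1}$ and $I_k$. No drift of $V$ or $g$ can move a transition out of its window. By Theorem~\ref{converse}, no narrower window has this property. The sense of rotation is measured too.

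{\em Biased ring} ($b=1/2$, $\omega=-\Omega_j$). Suppose that
\begin{equation}
0<|\Omega_R-\Omega_j|\le\frac{\hbar}{2MR_{\rm out}^2},
\label{range2}
\end{equation}
that is, $0<|\alpha|S_{\rm out}\le1/2$. Take $n=1$ for $\alpha>0$ and $n=0$ for $\alpha<0$. The largest entry in Eq.~(\ref{ring}) is then $1/2-|\alpha|S_{\rm in}$, so
\begin{equation}
1-\kappa=\frac{2MR_{\rm in}^2}{\hbar}\,|\Omega_R-\Omega_j|>0 .
\label{margin}
\end{equation}
For every $V$ and every $g\ge0$, Theorem~\ref{main} now gives
\begin{equation}
n=\begin{cases}1,&\Omega_R>\Omega_j,\\ 0,&\Omega_R<\Omega_j.\end{cases}
\label{step}
\end{equation}
The window has closed to a point although the ring has finite width. The reason is that all loops around the hole now reach half a quantum at the same speed.

\subsection{Response to the barrier cycle}

We next show that the cycle of Section~\ref{cycle} produces these winding numbers. Say that a configuration {\em has gap $\Delta$} if $\mu$ is the lowest eigenvalue of $H_\psi$ and the second eigenvalue is at least $\mu+\Delta$.

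Write the barrier as $UB(\br)$, with $B$ bounded. Let $B$ vanish on a smooth, simply connected, C-shaped part of the ring and be positive on the rest.

\begin{lemma}
\label{open}
Fix $b$, bounds on $g$ and on the rest of the potential, and a number $\kappa_0<1$. There are $U_0$ and $\Delta_0>0$ such that the ring has gap $\Delta_0$ whenever $U\ge U_0$ and $2|\alpha|(S_{\rm out}-S_{\rm in})\le\kappa_0$.
\end{lemma}

The proof is in App.~\ref{high}. The lemma supplies a gap in steps (a) and (b), even at a threshold. Theorem~\ref{main} supplies one at every barrier height in step (c), provided that $\kappa$ stays below 1 during that step.

To compare a solution of Eq.~(\ref{gpe}) with the instantaneous ground state, put
\begin{equation}
W=E[\varphi]-E[\psi],\qquad d=\|\varphi-\psi\|_{H^1},
\end{equation}
with the relative phase chosen so that $\langle\psi,\varphi\rangle\ge0$. Here $\|u\|_{H^1}^2=\int(|u|^2+|\nabla u|^2)$.

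\begin{theorem}
\label{ramp}
Let $V$ and $\alpha$ vary smoothly in time within fixed bounds, with gap $\Delta\in(0,1]$ throughout.

{\rm(i)} Let $\gamma=0$, and let $V$ and $\alpha$ be fixed smooth functions of $t/T$ on $0\le t\le T$. If $T\ge1$ and $d(0)\le1$, then
\begin{equation}
d(t)\le C\,[\,d(0)+1/T\,],
\label{undamped}
\end{equation}
with $C$ independent of $T$.

{\rm(ii)} Let $\gamma>0$, $\Lambda=2\gamma/(1+\gamma^2)$ and $|\partial_tV|+|\partial_t\bA|\le\epsilon$. There are constants $c_1,C>0$, independent of $\Delta$, $\gamma$, $\epsilon$ and the duration, such that $W(0)\le c_1\Delta^2$ and $\epsilon\le c_1\Lambda\Delta^{5/2}$ imply
\begin{equation}
d(t)\le C\left[\sqrt{\frac{W(0)}{\Delta}}\;e^{-\Lambda\Delta t/4}
+\frac{\epsilon}{\Lambda\Delta^2}\right].
\label{damped}
\end{equation}
\end{theorem}

Nonlinear adiabatic theorems are known in other settings, for example at weak nonlinearity~\cite{sparber}. Appendix~\ref{dynamics} proves the form needed here.

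A small $d$ fixes the reading. Take a band of circles around the midtrack of a circular ring, and let $m>0$ be the minimum of the final $|\psi|$ on it. On each circle, $\max|\varphi-\psi|^2$ is at most a constant times the line integral of $|\varphi-\psi|^2+|\nabla(\varphi-\psi)|^2$. Integrating over the radius shows that $|\varphi-\psi|<|\psi|$ on all but a fraction $Cd^2/m^2$ of the circles. On those circles $\varphi$ and $\psi$ have the same winding number.

For a biased circular ring with $g>0$ and a nearly axially symmetric final potential, $m$ stays bounded below as $\Omega_R\to\Omega_j$ (App.~\ref{dynamics}). Combine Eq.~(\ref{margin}) with Theorems~\ref{main} and \ref{ramp}(ii). Within the range (\ref{range2}), the damped cycle then gives the reading (\ref{step}) whenever
\begin{equation}
|\Omega_R-\Omega_j|\ge C(\epsilon/\Lambda)^{2/5}
\label{resolution}
\end{equation}
during step (c). The acceleration may vary during the cycle, and its rate of change is counted in $\epsilon$. In particular, a tilt that is fixed in the vehicle turns at the rate $\Omega_j$ in the pattern frame. It contributes an amount of order $M|{\bf a}|R_{\rm out}|\Omega_j|$ to $\epsilon$ however slow the ramp is. Plain rings, and a biased ring with $\Omega_j=0$, have no such contribution.

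\subsection{Design of $2\times2$ arrays}

We take $^{23}$Na, with $\hbar/M=2762.4\ \mu{\rm m}^2/{\rm s}$, and adopt the test of Ref.~\cite{adeniji}. There the thresholds are 0.062, 0.072, 0.150 and 0.240~rad/s, and the true speed is 0.2~rad/s. The numbers below are evaluations of Eqs.~(\ref{range})--(\ref{step}) for rings whose walls are $5\,\mu$m apart.

\begin{table}[ht]
\caption{Plain $2\times2$ array. All windows below 0.3~rad/s are listed, in rad/s and rounded outward. The last column is the winding number at $\Omega_R=0.2$~rad/s.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
Midtrack radius ($\mu$m)&$I_0$&$I_1$&$n$\\ \hline
149&0.060--0.065&0.180--0.194&2\\
138.5&0.069--0.075&0.208--0.225&1\\
96&0.142--0.158&&1\\
76&0.224--0.256&&0
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} gives a plain array. To decode an image, one discards every speed at which Theorem~\ref{main} requires a different winding number in some ring. Among speeds with $|\Omega_R|<0.3$~rad/s, the reading $(2,1,1,0)$ leaves only
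\begin{equation}
0.180\le\Omega_R\le0.225\ {\rm rad/s}.
\end{equation}
This bracket is half as wide as the one obtained in Ref.~\cite{adeniji}, and it holds for all $V$ and $g$. The cost is that the rings are three to seven times larger in radius.

The biased array keeps the $22.5\,\mu$m radius of Ref.~\cite{adeniji}, with $R_{\rm in}=20\,\mu$m and $R_{\rm out}=25\,\mu$m. By Eq.~(\ref{range2}), each element obeys Eq.~(\ref{step}) within 2.2~rad/s of its threshold. The design consists simply of setting the four $\Omega_j$ to the desired values. At 0.2~rad/s the ground states read $(1,1,1,0)$. The 4\% barrier drift that moves a double-target threshold by 60\% leaves these thresholds unchanged.

\section{Summary}
\label{summary}

We have found a sharp condition under which the winding numbers of a rotating planar condensate are independent of the potential and of the interaction strength. It gives a sensor with the single-image readout of the double-target array, whose thresholds follow from a proof and need no simulation. Acceleration, distance to the axis, atom number and barrier cannot move the ground-state thresholds of a biased ring. They cannot move those of a plain ring outside the windows (\ref{windows}).

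These results concern systematic errors in two-dimensional mean-field theory with hard walls. The constants in Theorem~\ref{ramp} are not evaluated, so we do not give a ramp time in seconds. The plain sensor relies on the areas enclosed by its walls, and the biased sensor on the resonance condition of App.~\ref{frame}.

We do not claim an improvement in statistical sensitivity. As an estimate only, the two winding states of a closed biased ring of $N$ atoms differ in energy by about $N\hbar|\Omega_R-\Omega_j|$. For $N=10^5$ at 10~nK, this suggests thermal rounding over at least about 0.01~rad/s. Such rounding does not displace the equilibrium step: at $\alpha=0$ the familiar half-flux symmetry~\cite{byers,hhoo} $\varphi\to e^{i\theta}\varphi^*$ preserves $E$ for every $V$ and exchanges the winding numbers 0 and 1. Fluctuations during the ramp remain to be studied.

\appendix

\section{Frame and bias}
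\label{frame}

In a frame rotating at the rate $\Omega$,
\begin{equation}
\frac{{\bf p}^2}{2M}-\Omega L_z
=\frac{({\bf p}-M\Omega\,\hat{\bf z}\times\br)^2}{2M}-\frac{M\Omega^2r^2}{2}.
\end{equation}
Move the origin to the center $\br_c$ of an element. The vector potential gains a constant, which is removed by extracting the phase $\exp[iM\Omega(\hat{\bf z}\times\br_c)\cdot\br/\hbar]$ from the wave function. Apart from a constant energy, what remains of $\br_c$ is the potential $M{\bf a}\cdot\br$ with
\begin{equation}
{\bf a}=-\Omega^2\br_c+\dot\Omega\,\hat{\bf z}\times\br_c .
\end{equation}
Vehicle acceleration and tilt add to ${\bf a}$. Passing to the frame of a pattern that turns about $\br_c$ replaces $\Omega_R$ by $\Omega_R+\omega$ in the vector potential, which gives the first term of Eq.~(\ref{A}).

The tilt grows linearly with $r_c$. At $r_c=1$~m and 0.2~rad/s it is about 10~nK across a $90\,\mu$m double target. The insensitivity to distance seen in Ref.~\cite{adeniji} over millimeters therefore cannot be extrapolated to the size of a vehicle.

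The bias can be made by the standard dressed-state method~\cite{dalibard}, which has been used to produce azimuthal gauge potentials~\cite{chen}. Couple two internal states of the ring atoms by a Raman transition that transfers one unit of angular momentum. When the coupling is strong, the atoms follow the state
\begin{equation}
|u\rangle=\cos(\vartheta/2)|1\rangle-e^{-i\theta}\sin(\vartheta/2)|2\rangle .
\end{equation}
Its vector potential is $i\langle u|\nabla u\rangle=b\nabla\theta$ with $b=\sin^2(\vartheta/2)$. If the transition is resonant in the pattern frame, then $b=1/2$ at any laser intensity. The light shift and the geometric scalar potential belong to $V$. The component $|1\rangle$ has the winding number of $\varphi$, and can be imaged against a disk kept in $|1\rangle$.

A small detuning $\delta_L$ at Rabi frequency $\Omega_L$ changes $b$ by at most $|\delta_L|/2\Omega_L$. By Eq.~(\ref{ring}), the transition then stays within $\hbar|\delta_L|/(2MR_{\rm in}^2\Omega_L)$ of $\Omega_j$. This is $3.5\times10^{-3}$~rad/s for $R_{\rm in}=20\,\mu$m and $|\delta_L|/\Omega_L=10^{-3}$.

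\section{Proof of Theorem \ref{main}}
\label{proof1}

Multiplication by $\exp(-i\sum_in_i\theta_i)$ reduces the theorem to the case $n_i=0$. We may thus assume that $|\Phi(\CC)|\le\kappa/2$ for all simple loops.

For any two normalized functions, expansion of Eq.~(\ref{energy}) gives
\begin{equation}
E[\varphi]-E[\psi]=Q(\varphi)+\frac g2\int(|\varphi|^2-|\psi|^2)^2,
\label{split}
\end{equation}
where $Q$ is the quadratic form of $H_\psi-\mu_\psi$.

In Steps 1--3 we take $V$ smooth and replace the hard wall by the boundary energy $\beta\oint_{\partial D}|\varphi|^2$, with $\beta>0$. This term is included in $E$ and $Q$. Minimizers exist because $H^1(D)$ embeds compactly in $L^4(D)$. By elliptic regularity they are smooth on the closure $\bar D$. They satisfy $\bm\nu\cdot(\nabla-i\bA)\psi=-\beta\psi$, where $\bm\nu$ is the outward normal. Call a minimizer {\em regular} if it has no zero on $\bar D$ and has a single-valued phase.

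\subsection*{Step 1: the streamline inequality}

We claim that a regular minimizer satisfies
\begin{equation}
Q(\varphi)\ge(1-\kappa)\int\Big|\nabla\varphi-\varphi\frac{\nabla\psi}{\psi}\Big|^2
\label{key}
\end{equation}
for all $\varphi\in H^1(D)$. By density it is enough to take $\varphi$ smooth.

Write $\rho=|\psi|^2$, ${\bf v}=\nabla\arg\psi-\bA$, $\bJ=\rho{\bf v}$ and $\varphi=f\psi$. The integral in Eq.~(\ref{key}) is $\int\rho|\nabla f|^2$. Expand $Q(f\psi)$ and subtract the real part of the equation for $\psi$ tested against $|f|^2\psi$. This gives the known representation~\cite{lavine,lassoued}
\begin{equation}
Q(f\psi)=\int\rho|\nabla f|^2+2\int\bJ\cdot\im(f^*\nabla f).
\label{rep}
\end{equation}

The current $\bJ$ has zero divergence and is tangent to the boundary, so its flux through any closed curve vanishes. Hence $\bJ=\hat{\bf z}\times\nabla\chi$ for a smooth, single-valued $\chi$ that is constant on each wall. By Sard's theorem, almost every level set $\{\chi=s\}$ is a finite union of smooth simple loops in $D$. On each such loop ${\bf v}$ is tangent and nonzero. Since the phase is single valued, the circulation is
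\begin{equation}
\Gamma=\oint_\CC|{\bf v}|\,dl=2\pi|\Phi(\CC)|\le\pi\kappa .
\end{equation}

Orient the loop along ${\bf v}$, set $d\tau=|{\bf v}|\,dl$, and expand $f=\sum_kf_ke^{2\pi ik\tau/\Gamma}$. Because $|k|\le k^2$,
\begin{align}
\Big|\oint\im(f^*\partial_lf)\,dl\Big|
&=2\pi\Big|\sum_kk|f_k|^2\Big|\nonumber\\
&\le\frac{\Gamma}{2\pi}\int_0^\Gamma|\partial_\tau f|^2d\tau\nonumber\\
&\le\frac\kappa2\oint\frac{|\nabla f|^2}{|{\bf v}|}\,dl .
\end{align}
Sum over the loops and integrate over $s$. The coarea formula, $ds\,dl=\rho|{\bf v}|\,d^2r$, gives
\begin{equation}
\Big|\int\bJ\cdot\im(f^*\nabla f)\Big|\le\frac\kappa2\int\rho|\nabla f|^2 .
\end{equation}
With Eq.~(\ref{rep}) this proves Eq.~(\ref{key}). By Eq.~(\ref{split}), a regular minimizer is then the only minimizer, up to a constant phase.

\subsection*{Step 2: zeros cannot form in a limit}

Let $G$ be a bounded, connected, smooth region. Suppose that functions $\psi_k$ without zeros converge in $C^1(\bar G)$ to $\psi\not\equiv0$, and that $\int_G|\nabla\psi_k/\psi_k|^2$ is bounded. We claim that $\psi$ has no zero on $\bar G$.

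The functions $u_k=\ln|\psi_k|$ have gradients bounded in $L^2(G)$. They are also uniformly bounded on a small disk where $\psi\ne0$. By the Poincar\'e inequality they are bounded in $H^1(G)$. In two dimensions, Trudinger's inequality~\cite{trudinger} implies that $\int_Ge^{2|u|}$ is bounded on bounded subsets of $H^1(G)$. Fatou's lemma then gives $\int_G|\psi|^{-2}<\infty$.

If $\psi$ vanished at $\br_0\in\bar G$, we would have $|\psi|\le C|\br-\br_0|$, and this integral would diverge. The claim follows.

\subsection*{Step 3: turning on the flux}

Replace $\bA$ by $\lambda\bA$ with $0\le\lambda\le1$. The bound on the fluxes holds for all these $\lambda$. The minimizers are bounded in $H^1$, and hence, by elliptic estimates, in $W^{2,p}$ for every finite $p$. If $\lambda_k\to\lambda$, any minimizers at $\lambda_k$ therefore have a subsequence that converges in $C^1(\bar D)$ to a minimizer at $\lambda$.

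Let $P$ be the set of $\lambda$ at which every minimizer is regular.

The set $P$ contains 0. At $\lambda=0$ the modulus of a minimizer is also a minimizer. It is positive on $\bar D$ by the strong maximum principle and Hopf's lemma. Minimality then forces a constant phase.

The set $P$ is open. A function uniformly close to a regular minimizer has no zero and has a single-valued phase. By the compactness just noted, irregular minimizers cannot accumulate at a point of $P$.

The set $P$ is closed. For regular minimizers $\psi_k$ at $\lambda_k\to\lambda$, Eq.~(\ref{key}) with $\varphi=1$ gives
\begin{equation}
(1-\kappa)\int|\nabla\psi_k/\psi_k|^2\le Q_k(1)\le C .
\end{equation}
By Step 2 the limit has no zero, and by uniform convergence it has no winding. It is therefore regular, and by Step 1 it is the only minimizer.

Thus $P=[0,1]$.

\subsection*{Step 4: hard walls and bounded potentials}

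Take $\beta_k\to\infty$, and smooth, uniformly bounded $V_k\to V$ almost everywhere. Let $\psi_k$ be the regular minimizers. Using a hard-wall ground state as a trial function shows that the upper limit of their energies is at most the hard-wall minimum. They are therefore bounded in $H^1$, and their boundary values tend to zero in $L^2$.

A subsequence converges weakly in $H^1$, and strongly in every $L^p$ with $p<\infty$, to a normalized $\psi$ that vanishes on the walls. By lower semicontinuity $\psi$ is a ground state, and the energies and chemical potentials converge. Interior elliptic estimates give $C^1$ convergence on compact subsets of $D$.

Let $G$ be a smooth connected region with $\bar G\subset D$ on which $\psi\not\equiv0$. In Eq.~(\ref{key}), choose a fixed $\varphi$ of compact support that equals 1 on $G$. The left side contains no boundary term and is bounded in $k$. Step 2 shows that $\psi$ has no zero in $G$. Such regions exhaust $D$, so $\psi$ has no zero in $D$. Its winding numbers vanish by locally uniform convergence.

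Equation~(\ref{key}) passes to the limit for smooth $\varphi$ of compact support. By density and Fatou's lemma it holds for all $\varphi\in H^1_0(D)$. It shows that $\mu$ is the lowest eigenvalue of $H_\psi$ and is simple. With Eq.~(\ref{split}) it gives uniqueness.

\subsection*{Step 5: the gap}

Suppose that no constant $c$ exists. Then there are configurations, within the stated bounds, whose eigenvalue spacings satisfy $\Delta_k/(1-\kappa_k)\to0$. Let $\varphi_k$ be normalized second eigenfunctions.

The functions $\psi_k$ and $\varphi_k$ are bounded in $W^{2,p}$. Along a subsequence they converge in $C^1(\bar D)$ to an orthonormal pair $\psi,\varphi$, while $g_k$ converges, $\bA_k$ converges in $C^1$, and $V_k$ converges weak-$*$. Since $\Delta_k\to0$, both limits solve the same linear equation with bounded coefficients.

Equation~(\ref{key}) is gauge invariant, and it gives
\begin{equation}
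\int|\psi_k|^2|\nabla(\varphi_k/\psi_k)|^2\le\frac{\Delta_k}{1-\kappa_k}\to0 .
\end{equation}
On a disk where $\psi\ne0$ we therefore have $\varphi=\zeta\psi$ with $\zeta$ constant. The function $u=\varphi-\zeta\psi$ obeys $|\nabla^2u|\le C(|u|+|\nabla u|)$ and vanishes on an open set. By unique continuation~\cite{aronszajn} it vanishes throughout the connected region $D$. This contradicts orthonormality and completes the proof.

\section{High barriers}
\label{high}

Let $D'\subset D$ be smooth and connected. Let $B$ be bounded, zero on $D'$, and positive almost everywhere on the rest of $D$. Consider ground states $\psi_k$ in the potentials $V_k+U_kB$ with $U_k\to\infty$. Assume that $g_k$ converges, that $\bA_k$ converges smoothly, and that $V_k$ is uniformly bounded and converges weak-$*$.

A ground state of the limiting problem on $D'$ is an admissible trial function. Hence $\psi_k$ is bounded in $H^1$ and $\int B|\psi_k|^2\to0$. Any weak limit vanishes outside $D'$. As in Step 4, a subsequence converges in every finite $L^p$ to a ground state $\psi'$ on $D'$, and $\mu_k\to\mu'$. The convergence is uniform on compact subsets of $D'$.

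{\em Proof of Theorem~\ref{converse}.} Let $n'$ be the integer nearest to $\Phi(\CC)$, and take for $D'$ a thin tube around $\CC$. By Stokes' theorem, the flux of any simple loop in the tube differs from either 0 or $\Phi(\CC)$ by at most a constant times the area of the tube. For a thin enough tube, Theorem~\ref{main} applies on $D'$ with winding number $n'$. Thus $\psi'$ is nonzero on $\CC$ and winds $n'$ times. By the convergence above, the same holds for every ground state with $V=UB$ once $U$ is large.

{\em Proof of Lemma~\ref{open}.} Take for $D'$ the C-shaped region. No loop in it encloses the hole, so its $\kappa$ is at most $\kappa_0$. Theorem~\ref{main} gives a uniform gap on $D'$, which we call $2\Delta_0$.

If the lemma failed for this $\Delta_0$, there would be a sequence as above whose second eigenvalues lie below $\mu_k+\Delta_0$. The first two eigenfunctions would be bounded in $H^1$, with $\int B|u|^2\to0$ for each. Along a subsequence they would converge to an orthonormal pair in $H^1_0(D')$. By lower semicontinuity, the expectation value of $H_{\psi'}$ would be at most $\mu'+\Delta_0$ on their span. By the min-max principle this contradicts the gap $2\Delta_0$.

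Thus, for large $U$, the second eigenvalue is at least $\mu+\Delta_0$. Since $\mu$ is itself an eigenvalue, it is the lowest one.

\section{Time-dependent barriers}
\label{dynamics}

Write $H=H_\psi$, $\rho=|\psi|^2$, $\eta=|\varphi|^2-\rho$ and $\delta=\varphi-\psi$. Let $\varphi_\perp$ be the part of $\varphi$ orthogonal to $\psi$. Unmarked norms are $L^2$ norms.

The gap gives $Q(\varphi)\ge\Delta\|\varphi_\perp\|^2$. Boundedness of the coefficients gives $Q(\varphi)\ge\frac12\|\varphi_\perp\|_{H^1}^2-C\|\varphi_\perp\|^2$. Also $0\le1-\langle\psi,\varphi\rangle\le\|\varphi_\perp\|$. With Eq.~(\ref{split}) and $Q(\varphi)=Q(\delta)$, we obtain at bounded energy
\begin{equation}
c\Delta d^2\le W\le Cd^2,\qquad g\|\eta\|\le\sqrt{2gW}.
\label{coercive}
\end{equation}

\subsection*{Undamped evolution}

Put $\epsilon=1/T$ and $s=\epsilon t$, and denote $\partial_s$ by a prime. Let $H_0=H-g\rho$. Since $|\dot E|\le C\epsilon(1+|E|)$, the energy stays bounded for $t\le T$.

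By Eq.~(\ref{coercive}), the constrained Hessian of $E$ is positive definite apart from the phase. The implicit function theorem makes $\psi$ a smooth function of $s$ in $H_0^1$. Choose its phase so that $\xi=\psi'$ is orthogonal to $\psi$. Differentiating the stationary equation gives
\begin{equation}
(H-\mu)\xi=-(H_0'+g\rho'-\mu')\psi,
\label{xi}
\end{equation}
where $\rho'=2\re(\psi^*\xi)$.

Define $z=\langle\psi,\varphi\rangle$, $p=\langle\xi,\varphi\rangle$ and $F=2\im(z^*p)$. The quantity $F$ does not depend on the global phase of $\varphi$. We may therefore use the equation $i\dot\varphi=(H-\mu+g\eta)\varphi$ and take $z\ge0$ at the instant considered. Then $z=1-\|\delta\|^2/2$, $p=O(d)$, and
\begin{align}
i\dot z&=g\langle\psi,\eta\varphi\rangle+i\epsilon p=O(d),\\
i\dot p&=\langle(H-\mu)\xi,\delta\rangle+g\langle\xi,\eta\varphi\rangle
+i\epsilon\langle\xi',\varphi\rangle .
\end{align}
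Because $\langle\xi',\psi\rangle=-\|\xi\|^2$ is real,
\begin{equation}
\dot F=-2\re\langle(H-\mu)\xi,\delta\rangle-g\!\int\!\rho'\eta+O(d^2+\epsilon d).
\end{equation}
Insert Eq.~(\ref{xi}), and use $\eta=2\re(\psi^*\delta)+|\delta|^2$ and $\langle\psi,\delta\rangle=O(d^2)$. The terms containing $\rho'$ cancel at first order, leaving
\begin{equation}
\dot F=2\re\langle H_0'\psi,\delta\rangle+O(d^2+\epsilon d).
\end{equation}

The energy balance is
\begin{align}
\dot W&=\epsilon\big(\langle\varphi,H_0'\varphi\rangle-\langle\psi,H_0'\psi\rangle\big)\nonumber\\
&=2\epsilon\re\langle H_0'\psi,\delta\rangle+O(\epsilon d^2).
\end{align}
Set $Y=W-\epsilon F+C_1\epsilon^2$. Since $F=O(d)$, a large enough $C_1$ makes $Y$ comparable to $d^2+\epsilon^2$ from above and below. The last two equations give $\dot Y\le C\epsilon Y$. Hence $Y(t)\le e^CY(0)$ for $t\le T$, which proves Eq.~(\ref{undamped}).

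\subsection*{Damped evolution}

Let $Z=(H_\varphi-\mu_\varphi)\varphi$. Equation~(\ref{gpe}) dissipates energy at the rate $\Lambda\|Z\|^2$. The explicit time derivatives of $E$ at $\varphi$ and at $\psi$ differ by at most $C\epsilon d$. As long as $W\le1$, Eq.~(\ref{coercive}) therefore gives
\begin{equation}
\dot W\le-\Lambda\|Z\|^2+C\epsilon\sqrt{W/\Delta}.
\label{balance}
\end{equation}

Let $e_1\le e_2$ be the two lowest eigenvalues of $H_\varphi$. Positivity of $(H_\varphi-e_1)(H_\varphi-e_2)$ gives Temple's inequality,
\begin{equation}
\|Z\|^2\ge(\mu_\varphi-e_1)(e_2-\mu_\varphi).
\end{equation}
For the first factor, Eq.~(\ref{split}) with $\varphi$ and $\psi$ exchanged gives $\mu_\varphi-e_1\ge W$.

For the second factor, note that the first two eigenfunctions of $H_\varphi$ are bounded in $H^1$, and so in $L^4$. Using their span as a trial space for $H$ gives $e_2\ge\mu+\Delta-Cg\|\eta\|$. Also $\mu_\varphi-\mu=W+\frac g2\int\eta(|\varphi|^2+\rho)$. By Eq.~(\ref{coercive}), $e_2-\mu_\varphi\ge\Delta-C\sqrt W$.

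As long as $C\sqrt W\le\Delta/2$, we thus have $\|Z\|^2\ge\Delta W/2$, and Eq.~(\ref{balance}) integrates to
\begin{equation}
\sqrt{W(t)}\le\sqrt{W(0)}\,e^{-\Lambda\Delta t/4}+\frac{2C\epsilon}{\Lambda\Delta^{3/2}} .
\end{equation}
For small enough $c_1$ the right side stays below both 1 and $\Delta/2C$. By continuity the estimate then holds at all times. Equation~(\ref{coercive}) turns it into Eq.~(\ref{damped}).

\subsection*{Final density near the threshold}

Take a biased circular ring with $g>0$ and an axially symmetric potential. For small $\alpha>0$, uniqueness and rotational symmetry give $\psi=u(r)e^{i\theta}$. The radial current vanishes, so we may take $u>0$.

As $\alpha\to0^+$, a subsequence converges to a ground state $u_0(r)e^{i\theta}$. The function $u_0\ge0$ solves a second-order ordinary differential equation. An interior zero would be a double zero and would force $u_0\equiv0$. Hence $u_0>0$ between the walls.

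The inequality $Q\ge0$ survives the limit. Since $g>0$, Eq.~(\ref{split}) shows that every ground state at $\alpha=0$ has density $u_0^2$. Ground states for nearby $\alpha$ and uniformly nearby $V$ converge uniformly, along subsequences, to these states. Thus $m$ is bounded below in a neighborhood of the threshold, as used in Eq.~(\ref{resolution}).

\end{document}
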